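\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Well-connected sets by pressing down]{Well-connected sets in Mitchell's model,\\ by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it } \newline
{\it 2020 MSC}: 03E02, 03E35, 03E55\newline
{\it Key words and phrases.} well-connected, highly connected, Mitchell forcing, Fodor's lemma, weakly compact.}

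\begin{abstract}
Bergfalk proved that the Mitchell collapse of a weakly compact cardinal forces both $\omega_2\to_{wc}(\omega_2)^2_\omega$ and $\omega_2\not\to_{hc}(\omega_2)^2_\omega$. We give a simpler proof, based on a recursion of length $\omega$ and one application of Fodor's lemma. It uses no trees, no quotient forcing, no lifted embedding and no approximation property. The well-connected set it produces is stationary, and its connecting paths have only two edges.
\end{abstract}
\maketitle

In \emph{Ramsey theory for monochromatically well-connected subsets} \cite{B}, Bergfalk weakens the arrow $\to_{hc}$ of \cite{BHS} to an arrow $\to_{wc}$ and separates the two at $\omega_2$ in Mitchell's model of the tree property. His argument attaches countably many trees to a coloring, lifts an elementary embedding to a further generic extension, and uses Easton's lemma to find there a cofinal branch through one of the trees. The branch must then be brought back. This is done by Mitchell's approximation lemma for the quotient forcing (see \cite{M72,M06}), which carries most of the weight of the proof. Lambie-Hanson \cite[Theorem 2.5]{LH} later ran the tree argument from guessing models, in which approximation is part of the hypothesis.

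In this note we find the well-connected set in the Mitchell extension itself, so that nothing has to be brought back. As in \cite{B}, we consider the edges joining the ordinals $\alpha<\kappa$ to the critical point $\kappa$ of an embedding. For each $\alpha$ we find a color and a condition such that no ``small'' extension of the condition excludes that color from the edge $\{\alpha,\kappa\}$. Fodor's lemma makes the color and the condition constant on a stationary set. Any two points of this set can then be joined to $\kappa$ in that color, one after the other. By elementarity, they already have a common neighbor below $\kappa$.

The device of excluding colors one at a time along a descending sequence of conditions appears in the work of Hru\v{s}\'ak, Shelah and Zhang \cite[Section 5]{HSZ} and of Li \cite[Section 2]{Li}. Li also obtains stationary sets whose finite subsets have common neighbors in a single color, in the L\'evy collapse of a Ramsey-like cardinal \cite[Theorem 1.2]{Li}. These arguments rely on countably closed forcing and yield $\omega_2\to_{hc}(\omega_2)^2_\omega$, which is false in Mitchell's model. For the Mitchell collapse of a measurable cardinal, \cite[Section 4]{HSZ} uses iterated generic ultrapowers to obtain highly connected subgraphs in two colors. Our Lemma \ref{box} is a fusion argument of a familiar kind, modeled on Shelah's notion of strong properness \cite[Chapter IX]{Sh}, and our use of Fodor's lemma follows the usual pattern of chain condition proofs.

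Stronger forcing conditions are smaller. We use weak compactness only in the following standard form \cite[Section 16]{C}. If $\kappa$ is weakly compact and $M\prec H(\kappa^+)$ is transitive, with $\kappa\in M$, $|M|=\kappa$ and ${}^{<\kappa}M\subseteq M$, then there is an elementary $j:M\to N$ with critical point $\kappa$ such that $N$ is transitive, $|N|=\kappa$ and ${}^{<\kappa}N\subseteq N$.

We begin with the stronger of the two arrows.

\begin{definition}[\cite{BHS}]
A graph with $\mu$ vertices is \emph{highly connected} if deleting fewer than $\mu$ of them always leaves a connected graph. The relation $\nu\to_{hc}(\mu)^2_\lambda$ asserts that every $c:[\nu]^2\to\lambda$ is constant on the edges of some highly connected graph whose vertices form a subset of $\nu$ of size $\mu$.
\end{definition}

The negative half of the theorem comes from a known variant of Sierpi\'nski's coloring. We include the proof for completeness.

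\begin{proposition}[\cite{BHS}]\label{negative}
If $2^\omega\geq\omega_2$, then $\omega_2\not\to_{hc}(\omega_2)^2_\omega$.
\end{proposition}

\begin{proof}
Fix distinct $x_\alpha\in{}^\omega 2$ for $\alpha<\omega_2$. For $\alpha<\beta$ let $c(\alpha,\beta)=(n,x_\alpha(n))$, where $n$ is least with $x_\alpha(n)\neq x_\beta(n)$. An edge of color $(n,\varepsilon)$ has $n$th bit $\varepsilon$ at its lower end and $1-\varepsilon$ at its upper end. So if $\beta$ is the upper end of an edge of a monochromatic graph, then all its neighbors in that graph lie below $\beta$. Deleting these at most $\omega_1$ vertices isolates $\beta$.
\end{proof}

\begin{definition}[\cite{B}]
Let $c:[\nu]^2\to\lambda$. A set $X\subseteq\nu$ is \emph{well-connected in the color $i$} if any $\alpha<\beta$ in $X$ are joined by a finite path with edges of color $i$ and vertices in $\nu\setminus\alpha$. The relation $\nu\to_{wc}(\mu)^2_\lambda$ asserts that for every such $c$, some set of size $\mu$ is well-connected in some color.
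\end{definition}

Next we recall the Mitchell collapse $\MM$ of an inaccessible cardinal $\kappa$, in the form used in \cite{B}. Let $\PP_\xi$ be the poset of finite partial functions from $\omega\times\xi$ to $2$. A condition in $\MM$ is a pair $(p,f)$, where $p\in\PP_\kappa$, $f$ is a function on a countable subset of $\kappa$, and each $f(\xi)$ is a $\PP_\xi$-name for a countable partial function from $\omega_1$ to $2$. We put $(q,g)\leq(p,f)$ if $q\supseteq p$, $\dom(g)\supseteq\dom(f)$, and
\[
q\restriction(\omega\times\xi)\Vdash g(\xi)\supseteq f(\xi)\quad\text{for all }\xi\in\dom(f).
\]
The \emph{support} of $(p,f)$ consists of $\dom(f)$ and those $\xi$ for which $\dom(p)$ meets $\omega\times\{\xi\}$. We take all the $f(\xi)$ to be nice names, so that for $\delta<\kappa$ the set $\MM_\delta$ of conditions supported in $\delta$ belongs to $V_\kappa$.

We also use the product ordering from Abraham's analysis of $\MM$ \cite{A}. Write $g\preceq f$ if $(\varnothing,g)\leq(\varnothing,f)$, and write $(q,g)\preceq(p,f)$ if $q\supseteq p$ and $g\preceq f$. Thus $t\preceq s$ implies $t\leq s$. We need three basic facts.
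\begin{enumerate}
\item[(A)] Every sequence $f_0\succeq f_1\succeq\cdots$ has a $\preceq$-lower bound.
\item[(B)] If $t\leq s$, then there is a $t'\leq t$ with $t'\preceq s$.
\item[(C)] $\MM$ is $\kappa$-c.c.\ and forces $\kappa=\omega_2\leq 2^\omega$.
\end{enumerate}
For (A), take at each coordinate a name for the union. For (B), let $t=(q,g)$ and $s=(p,f)$, and for each $\xi\in\dom(f)$ replace $g(\xi)$ by a name for ``$g(\xi)$ if this extends $f(\xi)$, and $f(\xi)$ otherwise.'' Fact (C) is from \cite{M72}; Remark \ref{cardinals} gives a short proof.

Here is Bergfalk's theorem, with the additional information that our proof provides.

\begin{theorem}\label{main}
Let $\MM$ be the Mitchell collapse of a weakly compact cardinal $\kappa$, and let $G$ be $\MM$-generic over $V$. Then in $V[G]$,
\[
\omega_2\to_{wc}(\omega_2)^2_\omega\quad\text{and}\quad\omega_2\not\to_{hc}(\omega_2)^2_\omega.
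\]
In fact, in $V[G]$, for every $c:[\kappa]^2\to\omega$ there are a stationary $X\subseteq\kappa$ and an $i<\omega$ such that
\begin{equation}\tag{$\dagger$}\label{goal}
\text{for all $\alpha<\beta$ in $X$ there is a $\gamma>\beta$ with $c(\alpha,\gamma)=c(\beta,\gamma)=i$.}
\end{equation}
\end{theorem}

The proof needs one lemma. A \emph{box} is a set of the form
\[
B=\{(p,f)\in\MM\mid \dom(p)\subseteq J\text{ and }f\in F\}.
\]
The sets $J$ and $F$ are arbitrary. In particular, $F$ need not contain lower bounds for its descending sequences.

\begin{lemma}\label{box}
Let $B$ be a box, let $s_0\in B$, and let $\dot n$ be an $\MM$-name for a natural number. Then there are $s\preceq s_0$ in $B$ and $i<\omega$ such that no $t\preceq s$ in $B$ forces $\dot n\neq i$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $s\preceq s_0$ in $B$ and every $k<\omega$, we can exclude the values $0,\dots,k$ in turn and reach a $t\preceq s$ in $B$ which forces $\dot n>k$.

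Write $s_0=(p_0,f_0)$ and $a_0=\dom(p_0)$. We choose finite sets $a_0\subseteq a_1\subseteq\cdots\subseteq J$ and a sequence $f_0\succeq f_1\succeq\cdots$ in $F$ such that, for each $k$,
\begin{itemize}
\item[$(*)$] every $p\supseteq p_0$ in $\PP_\kappa$ with $\dom(p)\subseteq a_k$ has an extension $p'$ such that $\dom(p')\subseteq a_{k+1}$ and $(p',f_{k+1})\Vdash\dot n>k$.
\end{itemize}
Given $a_k$ and $f_k$, there are only finitely many such $p$. Start with $h=f_k$ and treat them one at a time: choose $(p',h')\preceq(p,h)$ in $B$ forcing $\dot n>k$, and replace $h$ by $h'$. Let $f_{k+1}$ be the final $h$, and let $a_{k+1}$ be the union of $a_k$ and the domains of the $p'$.

By (A), the $f_k$ have a lower bound $f$. Take $(q,g)\leq(p_0,f)$ in $\MM$ forcing $\dot n=i$ for some $i$. As $q$ is finite, there is a $k\geq i$ with $\dom(q)\cap a_{k+1}\subseteq a_k$. Apply $(*)$ to $p=q\restriction a_k$. The resulting $p'$ is compatible with $q$, so $(q\cup p',g)$ extends both $(q,g)$ and $(p',f_{k+1})$. It therefore forces $i=\dot n>k$, a contradiction.
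\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The negative relation follows from (C) and Proposition \ref{negative}. The positive relation follows from (C) and \eqref{goal}, by way of the paths $\alpha,\gamma,\beta$. So fix $c:[\kappa]^2\to\omega$ in $V[G]$, and a name $\dot c\in H(\kappa^+)$ for $c$ which every condition forces to be such a coloring.

In $V$, take $j:M\to N$ as above with $\MM,\dot c\in M$. Lemma \ref{box} and (B) are true of $\MM$ in $H(\kappa^+)$, so they are true of $j(\MM)$ in $N$. The forcing relation of $j(\MM)$ will always be the one computed in $N$. For $\alpha<\kappa$, let $\dot n_\alpha\in N$ be a $j(\MM)$-name for $j(\dot c)(\alpha,\kappa)$.

Since $j$ fixes every element of $V_\kappa$, it fixes each $m\in\MM$ and each $\MM_\delta$. Supports are countable, so the conditions of $j(\MM)$ supported in $\kappa$ are exactly those of $\MM$. Let $R$ be the set of conditions of $j(\MM)$ supported in $[\kappa,j(\kappa))$. Cutting both coordinates at $\kappa$ identifies the set $j(\MM)$ with $\MM\times R$; write $m\cat r$ for the condition with parts $m\in\MM$ and $r\in R$. Directly from the definitions,
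\begin{itemize}
\item $m'\cat r'\preceq m\cat r$ if and only if $m'\preceq m$ and $r'\preceq r$, and
\item $m'\cat r'\leq m\cat r$ whenever $m'\leq m$ and $r'\preceq r$.
\end{itemize}
Write $N$ as a continuous increasing union $\bigcup_{\alpha<\kappa}N_\alpha$ of sets of size less than $\kappa$, with $\varnothing\in N_0$, and let
\[
R_\alpha=\{(p,f)\in R\mid\dom(p)\subseteq N_\alpha\text{ and }f\in N_\alpha\}.
\]
The sets $R_\alpha$ have size less than $\kappa$ and increase continuously to $R$. Each $N_\alpha$ belongs to $N$, so in $N$ the set $\MM\times R_\alpha$ is a box of $j(\MM)$.

In $V[G]$, say that $v\in R$ \emph{gives $\alpha$ the color $i$} if $m\cat v\Vdash\dot n_\alpha=i$ for some $m\in G$.

\begin{claim}
For each $\alpha<\kappa$ there are $r_\alpha\in R_\alpha$ and $i_\alpha<\omega$ such that every $u\preceq r_\alpha$ in $R_\alpha$ has an extension $e_\alpha(u)\preceq u$ in $R$ which gives $\alpha$ the color $i_\alpha$.
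\end{claim}

To see this, work in $V$ and let $m_0\in\MM$. Apply Lemma \ref{box} in $N$ to $\MM\times R_\alpha$, $m_0$ and $\dot n_\alpha$, obtaining $m\cat r\preceq m_0$ and $i$. By density, it suffices to show that $m$ forces $r$ and $i$ to be as claimed. Let $u\preceq r$ be in $R_\alpha$ and let $m'\leq m$. By (B) we may strengthen $m'$ so that $m'\preceq m$. Then $m'\cat u$ does not force $\dot n_\alpha\neq i$, so by (B) again some $m''\cat v\preceq m'\cat u$ forces $\dot n_\alpha=i$. Now $v\preceq u$, and $m''\leq m'$ forces that $v$ gives $\alpha$ the color $i$. This proves the claim.

We now press down in $V[G]$, where $\kappa$ is regular. The limit ordinals $\beta<\kappa$ such that $\operatorname{ran}(e_\alpha)\subseteq R_\beta$ for all $\alpha<\beta$ form a club $C$. For each $\beta\in C$, the condition $r_\beta$ lies in $R_\xi$ for some $\xi<\beta$, and $|R_\xi|<\kappa$. So by Fodor's lemma, $(r_\beta,i_\beta)$ has a constant value $(r,i)$ on some stationary $X\subseteq C$.

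Let $\alpha<\beta$ be in $X$. The condition $u=e_\alpha(r)$ gives $\alpha$ the color $i$. Since $u\preceq r$ and $u\in R_\beta$, the condition $v=e_\beta(u)\preceq u$ is defined and gives $\beta$ the color $i$. As $G$ is a filter, there is an $m\in G$ such that
\[
m\cat v\Vdash j(\dot c)(\alpha,\kappa)=j(\dot c)(\beta,\kappa)=i.
\]
Suppose that no $\gamma>\beta$ satisfies $c(\alpha,\gamma)=c(\beta,\gamma)=i$. Strengthening $m$ within $G$, we may assume that $m$ forces this of $\dot c$. By elementarity, $j(m)=m$ forces the same of $j(\dot c)$ in $j(\MM)$. But its extension $m\cat v$ forces that $\kappa$ is such a $\gamma$. This contradiction proves \eqref{goal}.
\end{proof}

\begin{remark}\label{cardinals}
The usual proof of (C) relies on Easton's lemma, but this too can be avoided. The $\Delta$-system lemma, applied to supports, gives the $\kappa$-c.c., and this is the only part of (C) used to prove \eqref{goal}. The Cohen part of $\MM$ adds $\kappa$ reals. For infinite $\xi<\kappa$, the names at coordinate $\xi$ add a Cohen subset of $\omega_1^V$ over $V^{\PP_\xi}$, and hence a map from $\omega_1^V$ onto the at least $|\xi|$ reals of that model. So $\kappa$ is either $\omega_1$ or $\omega_2$ in $V[G]$. If it were $\omega_1$, we could follow Erd\H{o}s and Kakutani \cite{EK} in choosing $c$ with every $c(\,\cdot\,,\gamma):\gamma\to\omega$ injective, contrary to \eqref{goal}.
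\end{remark}

The equiconsistency in \cite{B} follows, as it does there, by combining the theorem with known results on square sequences.

\begin{corollary}[\cite{B}]
The relation $\omega_2\to_{wc}(\omega_2)^2_\omega$ is equiconsistent with the existence of a weakly compact cardinal.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives one direction. Conversely, the relation implies that $\square(\omega_2)$ fails \cite[Theorem 3.8]{LH}, and if $\square(\omega_2)$ fails then $\omega_2$ is weakly compact in $\mathrm{L}$ \cite{T}.
\end{proof}

Thus asking for paths with two edges does not raise the consistency strength of the relation. We do not know whether it strengthens the relation itself.

\begin{question}
Does $\omega_2\to_{wc}(\omega_2)^2_\omega$ imply that for every $c:[\omega_2]^2\to\omega$ there are an unbounded $X\subseteq\omega_2$ and an $i<\omega$ satisfying \eqref{goal}?
\end{question}

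\begin{thebibliography}{99}

\bibitem{A} U. Abraham, \emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$}, Ann. Pure Appl. Logic 24 (1983), 213--230.

\bibitem{B} J. Bergfalk, \emph{Ramsey theory for monochromatically well-connected subsets}, Fund. Math. 249 (2020); arXiv:1902.10912.

\bibitem{BHS} J. Bergfalk, M. Hru\v{s}\'ak and S. Shelah, \emph{Ramsey theory for highly connected monochromatic subgraphs}, Acta Math. Hungar. 163 (2021); arXiv:1812.06386.

\bibitem{C} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{EK} P. Erd\H{o}s and S. Kakutani, \emph{On non-denumerable graphs}, Bull. Amer. Math. Soc. 49 (1943), 457--461.

\bibitem{HSZ} M. Hru\v{s}\'ak, S. Shelah and J. Zhang, \emph{More Ramsey theory for highly connected monochromatic subgraphs}, arXiv:2305.00882.

\bibitem{LH} C. Lambie-Hanson, \emph{A note on highly connected and well-connected Ramsey theory}, Fund. Math. 260 (2023); arXiv:2005.10812.

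\bibitem{Li} X. Li, \emph{Stationary common-neighborhood properties and partition hypotheses}, preprint, 2026; arXiv:2609.25092.

\bibitem{M72} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic 5 (1972), 21--46.

\bibitem{M06} W. Mitchell, \emph{On the Hamkins approximation property}, Ann. Pure Appl. Logic 144 (2006), 126--129.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{T} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\end{thebibliography}

\end{document}
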